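\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sq}{\mathsf q}
\newcommand{\sh}{\mathsf h}
\newcommand{\su}{\mathsf u}
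\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\Zin}{Z^{\mathrm{inst}}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Wallcrossing without instanton counting]
{Wallcrossing of Donaldson invariants without instanton counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J80; Secondary 14C05, 14D21, 57R57}

\begin{abstract}
We give a short proof of the theorem of G\"ottsche, Nakajima and Yoshioka
which expresses the wallcrossing terms of the Donaldson invariants of a
projective surface through modular forms. It uses no instanton counting,
torus localization or blowup formula. A symmetry of the Hilbert scheme
integrals leaves six universal series. These are determined by the emptiness
of certain moduli spaces on $\PP^1\times\PP^1$ and on its blowup at one point.
\end{abstract}
\maketitle

\section*{Introduction}

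The Donaldson invariants of a $4$-manifold with $b_+=1$ depend on a chamber in
the positive cone. They jump by a \emph{wallcrossing term} when the period
point crosses the hyperplane orthogonal to a suitable class $\xi$. Kotschick
and Morgan \cite{KM} conjectured that this term depends only on $\xi$ and the
homotopy type. Assuming this, G\"ottsche \cite{G} wrote its generating function
in terms of modular forms, and Moore and Witten \cite{MW} later found the same
formula by physical arguments. The gauge-theoretic approaches to the conjecture
\cite{Chen,FL} rest on a long gluing analysis.

For a projective surface $X$, Ellingsrud and G\"ottsche \cite{EG} and Friedman
and Qin \cite{FQ} wrote the wallcrossing term of a good wall as an integral over
products of two Hilbert schemes of points. G\"ottsche, Nakajima and Yoshioka
\cite{GNY} evaluated these integrals, and so proved the modular formula
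unconditionally. Their proof has three steps. For toric $X$ they identify the
integrals with products of Nekrasov partition functions \cite{Nek}. Then they
insert the solution of the Nekrasov conjecture \cite{NY1,NO,BE}, together with
three further terms of the expansion of the partition function, which are
computed in \cite{NY2} from blowup equations. Finally they pass to all surfaces
by the universality argument of \cite{EGL}. Most of the difficulty lies in the
results quoted in the second step. We know of no algebro-geometric proof that
avoids them.

In this paper we show that the first two steps can be omitted. Our
Theorem~\ref{main} is \cite[Thm.~4.2 and Cor.~5.7]{GNY} in full. It covers
every projective surface and every $\xi$, and it gives the whole Laurent series
whose residue is the wallcrossing term. We quote two geometric results, both
also used in \cite{GNY}: the description of the flips in \cite{EG,FQ}, and the
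basic properties of the incidence variety of Hilbert schemes. Beyond standard
intersection theory, we need only classical theta identities.

The argument runs as follows. In \S\ref{sec:wall} we recall why the
wallcrossing term is a residue in a variable $t$. In \S\ref{sec:univ} we
express the Laurent series in $t$ through eight universal series. Exchanging the
two Hilbert schemes shows that two of them vanish, namely those which pair
$K_X$ with another class. In \cite[Rem.~5.8]{GNY} this fact is traced back to
the blowup equations. One of the other six series is $\su=t^2/4+\cdots$. In
\S\ref{sec:mod} we cross all walls between the two rulings of
$\PP^1\times\PP^1$, and likewise on its blowup. The moduli spaces at both ends
are empty, so all residues of the total sum vanish. This forces the Taylor
coefficients of a certain theta series to be polynomials in $\su$, and such a
polynomial is determined by its terms of nonnegative degree in $t$. One
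coefficient on the first surface and four on the second give the theorem.

The closest earlier argument is that of \cite{G}. There the Kotschick--Morgan
conjecture and four blowup formulas determine the answer up to one function,
which is then fixed by crossing between the rulings of $\PP^1\times\PP^1$. We
take that last idea from \cite{G}, as well as the appearance of theta functions
as sums over walls; see also \cite{GZ}. Wallcrossing on our second surface was
already used in \cite{KL}. Our four coefficients correspond to the blowup
formulas used in \cite{G}, which are the first terms of the Fintushel--Stern
formula \cite{FS}, but here they are deduced and not assumed. Voisin \cite{V}
determined universal Segre series in a similar spirit, by vanishing on a surface
and its blowup. The arguments of \S\ref{sec:wall} and Lemma~\ref{univ} are known
and are included to make the proof complete. What we add is the use of the
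symmetries in Lemmas~\ref{parity} and~\ref{shift}, and the polynomiality
argument of \S\ref{sec:mod}.

The toric formula \cite[Thm.~3.3]{GNY} plays no part in our proof. As it is of
independent interest, we give a brief proof of it in Appendix~\ref{app}.

\section{Background material}

We work over $\C$, use rational cohomology, and write $i=\sqrt{-1}$. Let $X$ be
a smooth projective surface, connected unless stated otherwise. Let $K$ be its
canonical class, $e=c_2(X)$, $\chi=\chi(\oo_X)$, and $\sigma$ its signature. We
put $\<\gamma\>=\int_X\gamma$, and omit the brackets when a number is clearly
meant. Thus $K^2=8\chi+\sigma$ and $\<e\>=4\chi-\sigma$.

We identify homology with cohomology on $X$. Let $\alpha\in H^2(X)$, let $p$ be
the class of a point, and put
\[
\beta=\alpha z+px
\]
with variables $z,x$. If $\pi\colon X\times M\to M$ is the projection and
$\gamma\in H^*(X\times M)$, then $\gamma/\beta=\pi_*(\gamma\beta)$. For a
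$K$-theory class $V$ of rank $r$ we put $c^t(V)=\sum_kc_k(V)t^{r-k}$. Its
inverse is expanded in powers of $t^{-1}$. The coefficient of $t^k$ in $f$ is
written $[f]_{t^k}$.

\subsection{Donaldson invariants}
Let $X$ be simply connected with $p_g=0$, and fix $c_1\in H^2(X,\Z)$ and
$d\ge0$. A \emph{wall of type $(c_1,d)$} is the hyperplane orthogonal to a class
$\xi\equiv c_1\bmod 2$ with $-d-3\le\xi^2<0$. A class $\xi\neq0$ is \emph{good}
if it is orthogonal to an ample class, and $L+K$ is not effective for any
divisor $L$ which is a nonzero rational multiple of $\xi$. If $-K$ is ample, the
first condition implies the second.

Let $H$ be ample and on no wall of type $(c_1,d)$. Let $M_H(c_1,d)$ be the
moduli space of $H$-semistable sheaves of rank $2$ with first Chern class $c_1$
and $4c_2-c_1^2-3=d$. As in \cite{GNY}, we assume that semistable sheaves are
stable. This excludes only the case where $2\mid c_1$ and $8\mid d+3$. Then
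there is a universal sheaf $\E$. If $M_H(c_1,d)$ is empty or of dimension $d$,
put
\[
\Phi^H_{c_1,d}(\exp\beta)=\int_{M_H(c_1,d)}\exp\big(\disc(\E)/\beta\big),
\qquad \disc=c_2-\tfrac14c_1^2=\tfrac14c_1^2-\ch_2 .
\]
Up to sign these are the Donaldson invariants \cite{Li,Mo}. The case of excess
dimension is treated in Remark~\ref{excess}.

\subsection{Hilbert schemes of points}
Let $\I$ be the universal ideal sheaf on $X\times X^{[n]}$. Let $X^{[n-1,n]}$ be
the variety of pairs $Z\subset Z'$ of subschemes of lengths $n-1$ and $n$. We
use the following facts from \cite[\S1]{EGL}, which also hold for disconnected
$X$. The map $\psi\colon X^{[n-1,n]}\to X^{[n]}$ is generically finite of degree
$n$. The residual point and $Z$ define a map
$\phi\colon X^{[n-1,n]}\to X\times X^{[n-1]}$. There is a divisor class $\ell$
on $X^{[n-1,n]}$ with
\begin{equation}\label{inc}
\psi^*\ch(\I)=\phi^*\ch(\I)-\exp(\ell)\,\phi^*\ch(\oo_\Delta),\qquad
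\phi_*(\ell^k)=(-1)^kc_k(-\I).
\end{equation}
The first identity holds on $X\times X^{[n-1,n]}$, and $\Delta\subset X\times X$
is the diagonal.

\subsection{Theta functions}
For $q=\exp(2\pi i\tau)$ let
\begin{gather*}
\theta_{00}=\sum_{n\in\Z}q^{n^2/2},\qquad
\theta_{01}=\sum_{n\in\Z}(-1)^nq^{n^2/2},\qquad
\theta_{10}=\sum_{n\in\Z}q^{(2n+1)^2/8},\\
\eta=q^{1/24}\prod_{n>0}(1-q^n),\qquad
E_2=24D\log\eta,\qquad\text{where } D=q\,\frac{d}{dq}.
\end{gather*}
We use Jacobi's identities (see \cite{Ch})
\begin{equation}\label{jac}
2\eta^3=\sum_{n\in\Z}(-1)^n(2n+1)q^{(2n+1)^2/8}
=\theta_{00}\theta_{01}\theta_{10},\qquad
\theta_{00}^4=\theta_{01}^4+\theta_{10}^4,
\end{equation}
and the equally classical identities
\begin{gather}
24D\log\theta_{01}=E_2-\theta_{00}^4-\theta_{10}^4,\qquad
8D\log(\theta_{10}/\theta_{00})=\theta_{01}^4,\label{der}\\
4\sum_{r,s>0\text{ odd}}r\,q^{rs/4}=\theta_{00}^2\theta_{10}^2.\label{four}
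\end{gather}
To check \eqref{der} it suffices to compare two coefficients, because
$D\log(\theta_{01}/\eta)$ and $D\log(\theta_{10}/\theta_{00})$ are modular forms
of weight $2$ for $\Gamma(2)$. Identity \eqref{four} is the formula for the
number of representations as a sum of four odd squares, since
$\theta_{10}(\tau/2)^2=2\theta_{00}\theta_{10}$.

\section{The wallcrossing term as a residue}\label{sec:wall}

Put $X_2^{[l]}=\coprod_{n+m=l}X^{[n]}\times X^{[m]}$. Let $\I_1,\I_2$ be the
two universal ideal sheaves on $X\times X_2^{[l]}$. For $\xi\in\Pic(X)$ put
\begin{gather*}
\cA_+=-\pi_!\big(\I_1^\vee\otimes\I_2(-\xi)\big),\qquad
\cA_-=-\pi_!\big(\I_2^\vee\otimes\I_1(\xi)\big),\\
\cZ=-\ch_2(\I_1)-\ch_2(\I_2),\qquad \nu(t)=\cZ-\tfrac14(t-\xi)^2 .
\end{gather*}

\begin{Definition}[{\cite[Def.~2.5 and \S5]{GNY}}]
For arbitrary $X$ and $\xi$ the \emph{wallcrossing terms} are
\begin{equation}\label{defdelta}
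\begin{split}
\delta^X_{\xi,t}(\exp\beta)&=\sum_{l\ge0}\Lambda^{4l-\xi^2-3\chi}
\int_{X_2^{[l]}}\frac{\exp(\nu(t)/\beta)}{c^t(\cA_+)\,c^{-t}(\cA_-)},\\
\delta^X_\xi(\exp\beta)&=\big[\delta^X_{\xi,t}(\exp\beta)\big]_{t^{-1}}.
\end{split}
\end{equation}
\end{Definition}

The name is justified by the following result of \cite{EG,FQ}, which we state in
the form given in \cite{GNY}.

\begin{Proposition}\label{wall}
Let $X$ be simply connected with $p_g=0$. Let $H_\pm$ be ample and on no wall of
type $(c_1,d)$, with $M_{H_\pm}(c_1,d)$ empty or of dimension $d$. Assume that
all $\xi\equiv c_1\bmod2$ with $\xi H_-<0<\xi H_+$ are good. Then, summing over
these $\xi$,
\[
\Phi^{H_+}_{c_1,d}(\exp\beta)-\Phi^{H_-}_{c_1,d}(\exp\beta)
=\sum_\xi\big[\delta^X_\xi(\exp\beta)\big]_{\Lambda^d}.
\]
\end{Proposition}

We quote the change of the moduli space from \cite[\S\S3--5]{EG}; see also
\cite[\S3]{FQ}. One passes from $M_{H_-}(c_1,d)$ to $M_{H_+}(c_1,d)$ in finitely
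many steps, one for each $(\xi,n,m)$ with $\xi$ as above and
$4(n+m)=d+3+\xi^2$. A step replaces a projective moduli space $M_-$ by another
one $M_+$. These carry universal sheaves $\E_\pm$, which we consider up to
twists by line bundles. On $S=X^{[n]}\times X^{[m]}$ the classes $\cA_\pm$ are
given by vector bundles of $\operatorname{Ext}^1$ groups. Let $\PP_\pm\to S$ be
their bundles of lines, with hyperplane classes $\lambda_\pm$. Then:
\begin{enumerate}
\item $\PP_\pm$ is embedded in $M_\pm$, which is smooth of dimension $d$ along
it, and $M_-\setminus\PP_-=M_+\setminus\PP_+$. Put
$\F_1=\I_1(\frac{c_1+\xi}2)$ and $\F_2=\I_2(\frac{c_1-\xi}2)$. Over $\PP_-$ and
$\PP_+$ respectively, the universal sheaves are extensions
\[
0\to\F_1(\lambda_-)\to\E_-\to\F_2\to0,\qquad
0\to\F_2(\lambda_+)\to\E_+\to\F_1\to0 .
\]
\item If one of $\PP_\pm$ is empty, the other is empty or a connected component.
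\item Otherwise the blowups of $M_\pm$ along $\PP_\pm$ coincide. The exceptional
divisor is $R=\PP_-\times_S\PP_+$, and $R|_R=-\lambda_+-\lambda_-$. Let $j$
denote its inclusion. Over the blowup, $\E_+$ is the kernel of
$\E_-\to j_*\mathcal Q$, where $\mathcal Q$ is the rank one quotient of
$\E_-|_{X\times R}$ given by (1).
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{wall}]
Put $\mu_\pm=\disc(\E_\pm)/\beta$ and $P(t)=(\nu(t)/\beta)^k$. It suffices to
prove, for each step and each $k$, that
\begin{equation}\label{step}
\int_{M_+}\mu_+^k-\int_{M_-}\mu_-^k
=\int_S\Big[\frac{P(t)}{c^t(\cA_+)c^{-t}(\cA_-)}\Big]_{t^{-1}}.
\end{equation}
By (1), $\mu_\pm$ restricts to $\nu(\pm\lambda_\pm)/\beta$ on $\PP_\pm$. If
$\cA_\pm\ne0$, the definition of Segre classes says that
\begin{equation}\label{segre}
(\pm\lambda_\pm)^r\quad\text{pushes forward to}\quad
\pm\big[1/c^{\pm t}(\cA_\pm)\big]_{t^{-r-1}}\quad\text{on } S.
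\end{equation}
This gives \eqref{step} in case (2).

In case (3), Riemann--Roch gives $\ch_1(j_*\mathcal Q)=R$ and
$\ch_2(j_*\mathcal Q)=j_*(c_1(\mathcal Q)-\frac12R)$. Hence
\begin{align*}
\disc(\E_+)-\disc(\E_-)
&=j_*\big(c_1(\mathcal Q)-\tfrac12c_1(\E_-)-\tfrac14R\big)\\
&=j_*\big(\tfrac14(\lambda_+-\lambda_-)-\tfrac12\xi\big)
=-j_*\frac{\nu(\lambda_+)-\nu(-\lambda_-)}{\lambda_++\lambda_-},
\end{align*}
where the quotient is one of polynomials in $\lambda_\pm$. Take the slant
product with $\beta$ and multiply by $\sum_{r+s=k-1}\mu_+^r\mu_-^s$. This gives
\[
\mu_+^k-\mu_-^k=-j_*\frac{P(\lambda_+)-P(-\lambda_-)}{\lambda_++\lambda_-}.
\]
A monomial $t^N$ of $P$ contributes $-\sum_{r+s=N-1}\lambda_+^r(-\lambda_-)^s$
on $R$. By \eqref{segre} its pushforward to $S$ is the coefficient of $t^{-N-1}$
in $1/(c^t(\cA_+)c^{-t}(\cA_-))$. This proves \eqref{step}.
\end{proof}

\section{Reduction to six universal series}\label{sec:univ}

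In this section $X$ and $\xi$ are arbitrary. We write $f\sim g$ if
$f/g\in1+t^{-4}\Q[[t^{-4}]]$, and $f'=df/dt$.

\begin{Proposition}\label{six}
There are series $\sq^{1/8},\sh,\su,\sT,\sB,\sC\in\C((t^{-1}))$ such that for all
$X$ and $\xi$, and for $\Lambda=1$,
\begin{equation}\label{shape}
\delta^X_{\xi,t}(\exp\beta)=i^{\xi K}\,\sq^{-\xi^2/8}
\exp\Big(\frac{\sh}2\<\xi\alpha\>z+\sT\<\alpha^2\>z^2-\su x\Big)\,
\sC^\chi\,\sB^\sigma .
\end{equation}
They satisfy
\begin{gather}
\sq^{1/8}\sim\frac it,\quad \sh\sim t,\quad \su\sim\frac{t^2}4,\quad
\sB\sim1,\quad \sC\sim-t^2,\quad \sT\in t^{-2}\Q[[t^{-4}]],\label{lead}\\
\sh=2\su',\qquad t\sh=16\sT+4\su.\label{rel}
\end{gather}
\end{Proposition}

We first divide by the term with $l=0$. The classes
$\bA_\pm=\cA_\pm+\chi(\oo_X(\mp\xi))\cdot\oo$ have rank $l$. Put
\[
Z=\sum_{l\ge0}\Lambda^{4l}\int_{X_2^{[l]}}
\frac{\exp(\cZ/\beta)}{c^t(\bA_+)\,c^{-t}(\bA_-)}=1+O(\Lambda^4).
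\]
Since $\chi(\oo_X(\pm\xi))=\chi+\frac12(\xi^2\mp\xi K)$, we have
\begin{equation}\label{pre}
\delta^X_{\xi,t}(\exp\beta)=i^{\xi K}\Big(\frac t{i\Lambda}\Big)^{\xi^2}
\Big(\frac{-t^2}{\Lambda^3}\Big)^{\chi}
\exp\Big(\frac t2\<\xi\alpha\>z-\frac{t^2}4x\Big)\,Z .
\end{equation}

By the Grothendieck--Riemann--Roch theorem, $\ch_k(\bA_-)$ is the pushforward
under $\pi$ of the part of degree $k+2$ of
\[
\big(1-\ch(\I_2^\vee)\ch(\I_1)\big)\exp(\xi)\td(X),
\]
and similarly for $\bA_+$. So the integrand of $Z$ is a universal series in
classes $\pi_*\gamma$, where $\gamma$ is a polynomial in $\xi,\beta,K,e$ and the
$\ch_k(\I_1)$, $\ch_k(\I_2)$.

In these polynomials we may replace $\xi$ by $\xi+c$ and $\beta$ by $\beta+b$,
where $b,c$ are formal variables, viewed as multiples of $1\in H^0(X)$. The first
substitution multiplies $\ch(\bA_\pm)$ by $\exp(\mp c)$. The second adds $bl$ to
$\cZ/\beta$. Therefore
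\begin{equation}\label{trans}
Z(\xi+c,\beta+b;\,t,\Lambda)=Z\big(\xi,\beta;\,t-c,\Lambda\exp(b/4)\big).
\end{equation}

\begin{Lemma}\label{univ}
There is a series $A\in\Lambda^4\,\Q[\xi,K,e][[\beta,t^{-1},\Lambda^4]]$,
independent of $X$, such that $\log Z=\int_XA(\xi,\beta,K,e)$. The identity also
holds with $\xi+c$ and $\beta+b$ in place of $\xi$ and $\beta$.
\end{Lemma}

\begin{proof}
We follow \cite[\S\S3--4]{EGL}. We allow $X$ to be disconnected, and use only
that $\xi$ and $\beta$ are even classes.

Consider the part of $Z$ of given degrees in $\Lambda$, $t$ and $\beta$. A
product of $k$ classes $\pi_*\gamma$ is a pushforward from
$X^k\times X_2^{[l]}$. So this part is a finite sum of integrals
\[
\int_{X^k\times X^{[n]}\times X^{[m]}}P,
\]
where $P$ is a universal polynomial in the diagonals of $X^k$ and in the classes
$\xi$, $\beta$, $K$, $e$, $\ch_r(\I_1)$, $\ch_r(\I_2)$ attached to the $k$ factors
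$X$.

If $n>0$, pull $P$ back by $\psi$, divide by $n$ and push forward by $\phi$. By
\eqref{inc} and $\ch(\oo_\Delta)=[\Delta]\td(X)^{-1}$, we get an integral of the
same kind with $(k,n)$ replaced by $(k+1,n-1)$. The same works for $m$, so we
reach $n=m=0$. In a monomial of $P$ the diagonals then form a graph on
$\{1,\dots,k\}$. Since $[\Delta]^2=e\,[\Delta]$, a connected component with first
Betti number $g$ contributes the integral over $X$ of $e^g$ times the classes at
its vertices.

Thus each coefficient of $Z$, and hence of $\log Z$, is a universal polynomial
$Q(v)$. Here $v$ is the vector of the numbers $\<M\>$, with $M$ a monomial in
$\xi,\beta,K,e$. By its definition $Z$ is multiplicative under disjoint unions.
Taking $N$ copies of $(X,\xi,\beta)$ gives $Q(Nv)=NQ(v)$ for all $N\ge1$. Hence
$Q(v)$ is the value at $v$ of the linear part of $Q$.
\end{proof}

Let $A_M$ be the coefficient of the monomial $M$ in $A$. For
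$\beta=\alpha z+px$ and $\xi\in\Pic(X)$, only eight monomials contribute:
\begin{equation}\label{eight}
\begin{split}
\log Z={}&\<\xi^2\>A_{\xi^2}+\<\xi K\>A_{\xi K}+\<K^2\>A_{K^2}+\<e\>A_e\\
&+\<\xi\alpha\>zA_{\xi\beta}+\<K\alpha\>zA_{K\beta}
+\<\alpha^2\>z^2A_{\beta^2}+xA_\beta .
\end{split}
\end{equation}
These eight series are uniquely determined by \eqref{eight}. To see this, take
$\PP^2$ with $\alpha$ a line and $\xi$ any multiple of it, and then take
$\PP^1\times\PP^1$ to separate $A_{K^2}$ from $A_e$.

\begin{Lemma}\label{parity}
The series $A_{\xi^2}$, $A_{K^2}$, $A_e$, $t^{-1}A_{\xi\beta}$,
$t^{-2}A_{\beta^2}$ and $t^{-2}A_\beta$ are power series in $\Lambda^4/t^4$
without constant term. Moreover $A_{\xi K}=A_{K\beta}=0$.
\end{Lemma}

\begin{proof}
The space $X_2^{[l]}$ has dimension $2l$, and $\bA_++\bA_-$ has rank $2l$. So the
coefficient of $\Lambda^{4l}z^nx^m$ in $Z$, and hence in $\log Z$, is a multiple
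of $t^{n+2m-4l}$. This proves the first claim. It also shows that $Z$ is
invariant under $(\alpha,t)\mapsto(-\alpha,-t)$.

Exchanging $\I_1$ and $\I_2$ shows that $Z$ is invariant under
$(\xi,t)\mapsto(-\xi,-t)$. So $Z$ is invariant under
$(\xi,\alpha)\mapsto(-\xi,-\alpha)$. In \eqref{eight} this changes the sign of
exactly the terms with $A_{\xi K}$ and $A_{K\beta}$.
\end{proof}

\begin{Lemma}\label{shift}
$A_{\xi\beta}=-\partial_tA_\beta$ and
$A_{\beta^2}=\frac18\Lambda\partial_\Lambda A_\beta$.
\end{Lemma}

\begin{proof}
Put $\xi=0$ and $\beta=px$ in \eqref{trans}, and take the coefficient of $x$ in
the logarithm. By Lemma~\ref{univ} this gives
\[
A_\beta+cA_{\xi\beta}+2bA_{\beta^2}+\cdots
=A_\beta\big(t-c,\Lambda\exp(b/4)\big),
\]
where the omitted terms have degree at least $2$ in $b,c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{six}]
Put $\Lambda=1$ and
\begin{gather*}
\sq^{1/8}=\frac it\exp(-A_{\xi^2}),\qquad \sh=t+2A_{\xi\beta},\qquad
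\su=\frac{t^2}4-A_\beta,\qquad \sT=A_{\beta^2},\\
\sB=\exp(A_{K^2}-A_e),\qquad \sC=-t^2\exp(8A_{K^2}+4A_e).
\end{gather*}
Then \eqref{shape} and \eqref{lead} follow from \eqref{pre}, \eqref{eight} and
Lemma~\ref{parity}. The first identity of Lemma~\ref{shift} says $\sh=2\su'$.
Since $A_\beta$ is homogeneous of degree $2$ in $(t,\Lambda)$, the second says
$8\sT=2A_\beta-tA_\beta'=t\su'-2\su$. This proves \eqref{rel}.
\end{proof}

\begin{Remark}
These symmetries have familiar counterparts for the partition function. Those in
Lemma~\ref{parity} correspond to its homogeneity and Weyl invariance \cite{NY1}.
Lemma~\ref{shift} corresponds to the fact that $\su$, $\sh$ and $\sT$ come from
derivatives of a single prepotential; see \cite{Ma} and \cite[\S4]{GNY}.
\end{Remark}

\section{Determination of the series in terms of modular forms}\label{sec:mod}

Put
\begin{equation}\label{forms}
\begin{gathered}
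u=-\frac{\theta_{00}^4+\theta_{10}^4}{\theta_{00}^2\theta_{10}^2}\Lambda^2,\qquad
h=\frac{2i\Lambda}{\theta_{00}\theta_{10}},\qquad
T=\frac{h^2E_2}{24}-\frac u6,\\
a=i\,\frac{2E_2+\theta_{00}^4+\theta_{10}^4}{3\theta_{00}\theta_{10}}\Lambda .
\end{gathered}
\end{equation}
In \cite{GNY} the function $h$ is denoted by $du/da$. As
$2a=i\Lambda q^{-1/8}+\cdots$, the substitution $t=2a$ identifies
$\C((\Lambda/t))$ with $\C((q^{1/8}))$.

\begin{Theorem}\label{main}
Let $X$ be a smooth projective surface and $\xi\in\Pic(X)$.

\textup{(1)} For $t=2a$ we have
\[
\delta^X_{\xi,t}(\exp\beta)=\frac{i^{\xi K}}{\Lambda^\chi}\,q^{-\xi^2/8}
\exp\Big(\frac h2\<\xi\alpha\>z+T\<\alpha^2\>z^2-ux\Big)
\Big(\frac{ih}\Lambda\Big)^{2\chi}\theta_{01}^\sigma .
\]

\textup{(2)} If $\chi=1$, in particular if $X$ is simply connected with $p_g=0$,
then
\[
\delta^X_\xi(\exp\beta)=i^{\xi K-1}\Big[q^{-\xi^2/8}
\exp\Big(\frac h2\<\xi\alpha\>z+T\<\alpha^2\>z^2-ux\Big)
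\Big(\frac{ih}\Lambda\Big)^3\theta_{01}^{K^2}\Big]_{q^0}.
\]
\end{Theorem}

By Proposition~\ref{wall}, part (2) gives the change of the Donaldson invariants
across good walls.

Give $t,\Lambda,z,x,q$ the degrees $1,1,-1,-2,0$. By \eqref{pre} and
Lemma~\ref{parity}, both sides of (1) are homogeneous of degree $-\chi$, and both
sides of (2) of degree $0$. So in proving the theorem we may put $\Lambda=1$.

\subsection{Vanishing of residues}
Let $Y$ be $\PP^1\times\PP^1$ or its blowup at one point. Let $F,G$ be the fibre
classes of the two maps $Y\to\PP^1$. In both cases $-K$ is ample and $KF=KG=-2$.

\begin{Lemma}\label{vanish}
If $c_1F$ and $c_1G$ are odd, then $\sum_\xi\delta^Y_\xi(\exp\beta)=0$, where the
sum is over all $\xi\equiv c_1\bmod2$ with $\xi F<0<\xi G$.
\end{Lemma}

\begin{proof}
Fix $d\ge0$. Only classes with $\xi^2\ge-d-3$ contribute to the coefficient of
$\Lambda^d$. Let $\xi\equiv c_1\bmod2$ be any class satisfying this inequality.
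The divisor $H_-=(d+3)F-K$ is ample, with $H_-F=2$ and $H_-^2>4(d+3)$. The class
$2\xi-(\xi F)H_-$ is orthogonal to $F$, so its square is $\le0$ by the Hodge index
theorem. As $\xi F$ is odd, this gives
\[
(\xi F)(\xi H_-)\ \ge\ \xi^2+\tfrac14(\xi F)^2H_-^2\ >\ 0 .
\]
So $\xi H_-$ has the sign of $\xi F$. In particular $H_-$ lies on no wall of type
$(c_1,d)$.

It follows that $M_{H_-}(c_1,d)$ is empty, a fact going back to Qin (see
\cite[\S2]{G}). Indeed, a torsion-free sheaf with these invariants splits on the
generic fibre as $\oo(r)\oplus\oo(s)$ with $r>s$. Extend $\oo(r)$ to a saturated
subsheaf $I_{Z_1}(L_1)$, with quotient $I_{Z_2}(L_2)$, and put $\xi=L_1-L_2$.
Then $\xi F>0$ and $d+3=4l-\xi^2$, where $l$ is the total length of $Z_1$ and
$Z_2$. Hence $\xi H_->0$, and the sheaf is unstable.

The same holds for $G$ and $H_+=(d+3)G-K$. All classes separating $H_-$ from
$H_+$ are good, because $-K$ is ample. Now apply Proposition~\ref{wall}.
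\end{proof}

\begin{Lemma}\label{poly}
If $f\in\C((t^{-2}))$ and $[f\su^k\su']_{t^{-1}}=0$ for all $k\ge0$, then $f$ is
a polynomial in $\su$.
\end{Lemma}

\begin{proof}
Polynomials in $\su$ satisfy the hypothesis, since a derivative has no residue.
After subtracting one, we may assume $f=O(t^{-2})$. If $f$ had a nonzero leading
term $ct^{-2k-2}$, then $[f\su^k\su']_{t^{-1}}=2^{-2k-1}c\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We evaluate all modular forms at $q^{1/8}=\sq^{1/8}$, and write $q$ for $\sq$. By
\eqref{lead}, the series $q^{1/8}$ and $\sh$ are odd in $t$, while
$\su,\sT,\sB,\sC$ are even. The sums below converge $t^{-1}$-adically in each
degree in $z,w,x$.

\smallskip
\emph{The quadric.} Take $Y=\PP^1\times\PP^1$, $c_1=F+G$ and $\alpha=G$. The
classes in Lemma~\ref{vanish} are $\xi=rF-sG$ with $r,s$ positive and odd. They
have $\xi^2=-2rs$, $\xi G=r$ and $i^{\xi K}=1$. Also $\chi=1$ and $\sigma=0$. By
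\eqref{shape} and $\sh=2\su'$, the coefficient of $z$ in
$\sum_\xi\delta^Y_{\xi,t}(\exp\beta)$ is
\[
\Omega\exp(-\su x)\,\su',\qquad\text{where}\quad
\Omega=\sC\sum_{r,s>0\text{ odd}}r\,q^{rs/4}.
\]
The series $\Omega$ is even in $t$. By Lemmas~\ref{vanish} and~\ref{poly} it is a
polynomial in $\su$. By \eqref{lead} it is $1+O(t^{-4})$. Hence $\Omega=1$, and
\eqref{four} gives
\begin{equation}\label{C}
\sC=\frac4{\theta_{00}^2\theta_{10}^2}=(ih)^2 .
\end{equation}

\smallskip
\emph{The blowup.} Now let $Y$ be the blowup, with exceptional curve $E$, so that
$K=-2F-2G+E$ and $\sigma=-1$. Replace $\alpha z$ by $Gz+Ew$, and add the
identities of Lemma~\ref{vanish} for $c_1=F+G$ and $c_1=F+G+E$. The classes are
now $\xi=rF-sG-nE$, with $r,s$ as before and $n\in\Z$. They have
$\xi^2=-2rs-n^2$, $\xi E=n$ and $i^{\xi K}=i^n$. By \eqref{shape} the previous
sum is multiplied by
\[
\Theta(w)=\sum_{k\ge0}\Theta_kw^k
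=\frac{\exp(-\sT w^2)}{\sB}\sum_{n\in\Z}i^nq^{n^2/8}\exp(n\sh w/2).
\]
As $\Omega=1$, we obtain $[\Theta(w)\exp(-\su x)\,\su']_{t^{-1}}=0$. The
substitution $t\mapsto-t$ exchanges the terms $n$ and $-n$, so $\Theta$ is even
in $t$. By Lemma~\ref{poly}, \emph{every $\Theta_k$ is a polynomial in $\su$}.

Even $n$ contribute only to even $k$, and odd $n$ only to odd $k$. Using
\eqref{jac} and \eqref{lead} we find
\begin{alignat*}{2}
\Theta_0&=\theta_{01}/\sB&&=1+O(t^{-4}),\\
\Theta_1&=i\sh\eta^3/\sB&&=-1+O(t^{-4}),\\
\Theta_2&=\Theta_0\,(\sh^2D\log\theta_{01}-\sT)&&=O(t^{-2}),\\
\Theta_3&=\Theta_1\,(\sh^2E_2/24-\sT)&&=-t^2/24+O(t^{-2}).
\end{alignat*}
Since $\su=t^2/4+O(t^{-2})$, these four polynomials are $1$, $-1$, $0$ and
$-\su/6$.

The first two equations give $\sB=\theta_{01}$ and
$\sh=i\theta_{01}/\eta^3=h$. The last two, with \eqref{der}, give
\[
\sT=\frac{h^2}{24}\big(E_2-\theta_{00}^4-\theta_{10}^4\big)=T,\qquad
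\su=\frac{h^2}4\big(\theta_{00}^4+\theta_{10}^4\big)=u .
\]
Finally \eqref{rel} gives
\[
t=\frac{16T+4u}h=\frac h3\big(2E_2+\theta_{00}^4+\theta_{10}^4\big)=2a .
\]
Together with \eqref{shape} and \eqref{C}, this proves (1).

\smallskip
\emph{The residue.} Differentiate
$u=-(\theta_{10}/\theta_{00})^2-(\theta_{00}/\theta_{10})^2$. By \eqref{der} and
\eqref{jac} we get $Du=-h^2\theta_{01}^8/16$, and so
$Dt=2Du/h=-h\theta_{01}^8/8$. Both $t^{-1}$ and $q^{1/8}$ are local parameters.
The invariance of residues therefore gives, for any $f\in\C((t^{-1}))$,
\[
[f]_{t^{-1}}=-8\,[f\,Dt]_{q^0}=[f\,h\,\theta_{01}^8]_{q^0}.
\]
Apply this to (1) with $\chi=1$. Since $\sigma+8=K^2$, we obtain (2). \qed

\begin{Remark}\label{excess}
(1) Suppose that $M_H(c_1,d)$ has excess dimension. Then \cite[\S1.1]{GNY}
defines the invariant on a blowup at $N\gg0$ points, polarized by
$H-\ve\sum E_k$. It is $(-\frac12)^N$ times the value of $\Phi_{c_1,d+4N}$ on
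$E_1^4\cdots E_N^4\exp\beta$. Proposition~\ref{wall} also holds for this
definition if, as in \cite{GNY}, $H_\pm$ lie on no wall of type $(c_1,d')$ for
any $d'$.

Indeed, for small $\ve$ the contributing classes on the blowup are the
$\xi+2\sum n_kE_k$ with $\xi H_-<0<\xi H_+$. They are good, because effective
divisors push forward to effective divisors. Replace $\alpha z$ by
$\alpha z+\sum E_kw_k$. By \eqref{shape}, summing over $n_k$ multiplies
$\delta^X_{\xi,t}$ by the even part of $\Theta(w_k)$. Finally
$\Theta_4=-\frac1{12}+O(t^{-4})$ is a polynomial in $\su$, so $4!\,\Theta_4=-2$.

(2) Theorem~\ref{main} has no goodness hypothesis. As in \cite[Rem.~2.9]{GNY}, it
can therefore be combined with Mochizuki's virtual version \cite{Moc} of
Proposition~\ref{wall}, which holds for arbitrary walls.

(3) As a check on the signs, a direct computation on $X_2^{[1]}=X\sqcup X$ gives
\[
Z=1-2\Lambda^4\int_X\frac{\exp\beta}{(t-\xi)^2-K^2}+O(\Lambda^8).
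\]
So, to first order, $\sq^{-1/8}=-it(1-6t^{-4})$, $\su=t^2/4+2t^{-2}$,
$\sT=-t^{-2}$ and $\sB=1-2t^{-4}$. This agrees with the theorem.
\end{Remark}

\appendix
\section{The toric formula}\label{app}

Let $X$ be toric, with fixed points $p_k$ and tangent weights $w_k,w_k'$. Let
$\xi$ be an equivariant line bundle, and let $\alpha_\rho$ $(\rho\ge1)$ be
equivariant classes with formal coefficients. Write $\xi_k$ and
$\alpha_{\rho,k}$ for their restrictions to $p_k$. Put
$\E=\I_1e^{(\xi-t)/2}+\I_2e^{(t-\xi)/2}$, and let $\E_0$ be its value for $l=0$.
The equivariant wallcrossing term $\widetilde\delta^X_{\xi,t}$ is defined by
\eqref{defdelta}, with equivariant integrals and with $\nu(t)/\beta$ replaced by
$\sum_\rho(-1)^\rho\ch_{\rho+1}(\E)/\alpha_\rho$.

We recall the partition function. The torus fixed points in the moduli spaces of
framed rank $2$ sheaves on the plane are the pairs $I=(I_1,I_2)$ of monomial
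ideals of finite total colength $|I|$. Let $v_I$ be the restriction of
$\ch(I_1)e^{-a}+\ch(I_2)e^a$ to the origin, and put $v_0=e^{-a}+e^a$. The tangent
space at $I$ has the character
\[
T_I=\frac{v_0^\vee v_0-v_I^\vee v_I}{(1-e^{-\ve_1})(1-e^{-\ve_2})};
\]
see \cite[Thm.~2.11 and its proof]{NY1}. Put
$g(y)=\frac12y^2\log(y/\Lambda)-\frac34y^2$, so that $g''=\log(y/\Lambda)$. The
definitions of \cite[\S1.2]{GNY} then read
\begin{align*}
\Zin(\ve_1,\ve_2,a;\Lambda,\vec\tau)
&=\sum_I\frac{\Lambda^{4|I|}}{\operatorname{Eu}(T_I)}
\exp\Big(\sum_\rho\tau_\rho\frac{[v_I]_{\rho+1}}{\ve_1\ve_2}\Big),\\
\gamma_{\ve_1,\ve_2}(y)
&=-\frac{\partial_y^2}{(1-e^{-\ve_1\partial_y})(1-e^{-\ve_2\partial_y})}\,g(y),\\
F&=\log\Zin-\gamma_{\ve_1,\ve_2}(2a)-\gamma_{\ve_1,\ve_2}(-2a).
\end{align*}
Here $\operatorname{Eu}$ is the Euler class, and $[\ ]_{\rho+1}$ is the part of
degree $\rho+1$.

\begin{Theorem}[{\cite[Thm.~3.3]{GNY}}]
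After expansion at $t=\infty$,
\[
\widetilde\delta^X_{\xi,t}=\frac1\Lambda\exp\sum_k
F\Big(w_k,w_k',\frac{t-\xi_k}2;\Lambda,
\big((-1)^\rho\alpha_{\rho,k}\big)_\rho\Big).
\]
\end{Theorem}

\begin{proof}
The instanton part is treated as in \cite{GNY}. A fixed point of $X_2^{[l]}$
consists of one pair $I^k$ for each $p_k$. Put
$\bA_\pm=\cA_\pm+R\Gamma(\oo_X(\mp\xi))$. The tangent space to $X^{[n]}$ at an
ideal $J$ is $\chi(\oo,\oo)-\chi(J,J)$. Hence, at the fixed point,
\[
TX_2^{[l]}+\bA_+e^t+\bA_-e^{-t}=\chi(\E_0,\E_0)-\chi(\E,\E)=\sum_kT_{I^k},
\]
by localization on $X$, with $(\ve_1,\ve_2,2a)=(w_k,w_k',t-\xi_k)$ in the $k$-th
term. The slant products are sums over the $p_k$ in the same way. So localization
on $X_2^{[l]}$ gives
\[
\widetilde\delta^X_{\xi,t}=\Lambda^{-\xi^2-3}\,
c^t\big(R\Gamma(\oo_X(-\xi))\big)\,c^{-t}\big(R\Gamma(\oo_X(\xi))\big)
\prod_k\Zin,
\]
with the arguments as in the theorem.

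For the perturbation part, write the character of $R\Gamma(\oo_X(\xi))$ as
\[
\sum_jm_je^{\lambda_j}=\sum_k\frac{e^{\xi_k}}{(1-e^{-w_k})(1-e^{-w_k'})},
\qquad m_j\in\Z.
\]
Multiply all weights by $\partial_y$, multiply both sides by $\partial_y^2$, and
apply the resulting operators to $g(y)$. By Taylor's formula,
\[
\sum_jm_j\log\frac{y+\lambda_j}\Lambda=-\sum_k\gamma_{w_k,w_k'}(y+\xi_k).
\]
For any branch of the logarithm, the exponential of the left side is
$\Lambda^{-\chi(\oo_X(\xi))}c^y(R\Gamma(\oo_X(\xi)))$. Use this once with $y=-t$,
and once with $y=t$ and $-\xi$ in place of $\xi$. The theorem follows, because
$\chi(\oo_X(\xi))+\chi(\oo_X(-\xi))=\xi^2+2$.
\end{proof}

\end{document}
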